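\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheoremstyle{slanted}{\medskipamount}{\medskipamount}{\slshape}{\parindent}{\scshape}{.}{.5em}{}
\theoremstyle{slanted}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sect}[1]{\par\bigskip\refstepcounter{section}\noindent{\bf\thesection.\ #1}\ \ }
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\refitem}{\par\noindent\hangindent=1cm\hangafter=1 }

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE OPTIMUM MOMENT BOUNDS\\
FOR MARTINGALES IN 2-SMOOTH BANACH SPACES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Pinelis's spectrum of Rosenthal--Burkholder inequalities for martingales in
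2-smooth Banach spaces is derived from a one-step estimate for the function
$(\|x\|-a)_+^p-a^p$. The argument is elementary. It needs no tail bounds,
good-$\lambda$ inequalities, decoupling or derivatives of the norm. It gives
small explicit constants, and it shows that the smoothness constant can enter
the bound as a summand instead of a factor. Short proofs of the optimality of
the bounds and of Pinelis's exponential inequality are added.
\end{quote}

\sect{Introduction.}
Throughout, $(\X,\|\cdot\|)$ is a separable Banach space, and
$f=(f_j)_{j\ge0}$ is a Bochner-integrable $\X$-valued martingale with $f_0=0$,
relative to a filtration $(\F_j)$. Write $d_j=f_j-f_{j-1}$ and
$\E_j=\E(\,\cdot\mid\F_j)$, and set
\[
f^*=\sup_j\|f_j\|,\quad d^*=\sup_j\|d_j\|,\quad
S_p=\Big(\sum_{j\ge1}\|d_j\|^p\Big)^{1/p},\quad
s_2=\Big(\sum_{j\ge1}\E_{j-1}\|d_j\|^2\Big)^{1/2}.
\]
For a random variable or vector $\xi$, let $\|\xi\|_p=(\E\|\xi\|^p)^{1/p}$.
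The notation $A\preceq B$ (or $B\succeq A$) means that $A$ is at most an
absolute constant times $B$, and $A\asymp B$ means that both $A\preceq B$ and
$B\preceq A$ hold. Also, $t_+=\max(t,0)$ and $0^0=1$.

For $D\ge1$, the space $\X$ is called $(2,D)$-smooth if
\begin{equation}\label{smooth}
\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2\qquad(x,y\in\X).
\end{equation}
(No nonzero space satisfies this with $D<1$.) Our subject is the main moment
inequality of Pinelis (1994, Theorem~4.1): in such a space,
\[
\|f^*\|_p\preceq c\|d^*\|_p+\sqrt c\,\e^{p/c}D\|s_2\|_p
\qquad(p\ge2,\ 1\le c\le p).
\]

Section~2 contains two elementary lemmas.

In section~3 they are used to prove the inequality, in a stronger form, and
the argument is compared with earlier ones. Apart from the inequalities of
Jensen, H\"older and Minkowski, the only outside fact required is Doob's
inequality $\|f^*\|_p\le\frac p{p-1}\sup_n\|f_n\|_p$.

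The last two sections are complements and play no part in that proof.
Section~4 shows that the stronger form is optimal for every $D$. Section~5
gives a direct proof of the exponential inequality on which the original
argument was built.

\sect{Preliminaries: a two-point inequality and a bound on the increments.}
Fix $p\ge2$ and $c\in[1,p]$, and define $K>0$ by
\[
K^2=2\,(D^2+p\,\e^{p/c}).
\]

\begin{lemma}\label{twopoint}
Let $\X$ be $(2,D)$-smooth, $x,y\in\X$, $a\ge0$ and $u=(\|x\|-a)_+$. Then
\begin{equation}\label{tp}
(\|x+y\|-a)_+^p+(\|x-y\|-a)_+^p-2u^p
\le\frac p2K^2u^{p-2}\|y\|^2+2(1+c)^p\|y\|^p.
\end{equation}
\end{lemma}

\begin{proof}
If $u\le c\|y\|$, then $(\|x\pm y\|-a)_+\le u+\|y\|\le(1+c)\|y\|$, and the last
term of \eqref{tp} suffices.

Let $u>c\|y\|$, and put $h_\pm=\|x\pm y\|-\|x\|$. Then
$|h_\pm|\le\|y\|<u/c\le u$, so that $(\|x\pm y\|-a)_+=u+h_\pm$. By Taylor's
formula and $(1+1/c)^{p-2}\le\e^{p/c}$,
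\[
(u+h_+)^p+(u+h_-)^p-2u^p\le p\,u^{p-2}\big[u(h_++h_-)+p\,\e^{p/c}\|y\|^2\big].
\]
The triangle inequality gives $h_++h_-\ge0$. Since $u\le\|x\|$ and
$2\|x\|h_\pm\le\|x\pm y\|^2-\|x\|^2$, condition \eqref{smooth} yields
\[
u(h_++h_-)\le\|x\|(h_++h_-)\le D^2\|y\|^2.\qedhere
\]
\end{proof}

The second lemma allows us to pass from $S_p$ to $d^*$. The factor $2/p$ in it
will offset the parameter $c\le p$.

\begin{lemma}\label{incr}
In any $\X$, one has $\|S_p\|_p\le\|d^*\|_p+\frac2p\|s_2\|_p$.
\end{lemma}

\begin{proof}
We may assume that $a=\|d^*\|_p$ and $b=\|s_2\|_p$ are finite and positive.
Let $m_0=0$ and $m_j=\max_{i\le j}\|d_i\|$. Checking the cases
$\|d_j\|\le m_{j-1}$ and $\|d_j\|>m_{j-1}$, we get
\[
\|d_j\|^p\le m_j^p-m_{j-1}^p+m_{j-1}^{p-2}\|d_j\|^2.
\]
Here $m_{j-1}$ is $\F_{j-1}$-measurable and at most $d^*$. Summation and
H\"older's inequality therefore give
\[
\E S_p^p\le\E(d^*)^p+\E\big[(d^*)^{p-2}s_2^2\big]
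\le a^p+a^{p-2}b^2\le a^p\Big(1+\frac ba\Big)^2.
\]
Finally, $1+b/a\le(1+2b/(pa))^{p/2}$ by Bernoulli's inequality.
\end{proof}

\sect{The Rosenthal--Burkholder spectrum in 2-smooth spaces.}

\begin{theorem}\label{main}
Let $\X$ be $(2,D)$-smooth, $p\ge2$ and $1\le c\le p$. Then
\begin{align}
\|f^*\|_p&\le6c\|d^*\|_p+6\big(D+\sqrt c\,\e^{p/c}\big)\|s_2\|_p\label{add}\\
&\le6c\|d^*\|_p+8\sqrt c\,\e^{p/c}D\|s_2\|_p.\label{mult}
\end{align}
Consequently,
\begin{align}
\|f^*\|_p&\preceq p\|d^*\|_p+\sqrt p\,D\|s_2\|_p,\label{c1}\\
\|f^*\|_p&\preceq\frac p{\ln p}\big(\|d^*\|_p+D\|s_2\|_p\big),\label{c2}\\
\|f^*\|_p&\preceq\alpha\|d^*\|_p+\e^{p/\alpha}D\|s_2\|_p
\qquad\big(1\le\alpha\le p/\ln(\e p)\big).\label{c3}
\end{align}
\end{theorem}

We may assume that $d^*$ and $s_2$ are in $L^p$, which makes all the variables
below integrable. The idea is to measure only the excess of $\|f_j\|$ over a
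predictable radius. Put
\[
a_j=K\Big(\sum_{i\le j}\E_{i-1}\|d_i\|^2\Big)^{1/2},\qquad
U_j=(\|f_j\|-a_j)_+^p-a_j^p,
\]
so that $a_0=U_0=0$. The growth of the radius pays for the quadratic term in
\eqref{tp}, as the next lemma shows.

\begin{lemma}\label{step}
For $j\ge1$, one has $\E_{j-1}U_j\le U_{j-1}+2(1+c)^p\,\E_{j-1}\|d_j\|^p$.
\end{lemma}

\begin{proof}
Both $a_j$ and $u=(\|f_{j-1}\|-a_j)_+$ are $\F_{j-1}$-measurable. We have
$\E_{j-1}\|f_{j-1}-d_j\|\ge\|f_{j-1}\|$, and $t\mapsto t_+^p$ is convex and
nondecreasing. So Jensen's inequality gives
\[
\E_{j-1}(\|f_{j-1}-d_j\|-a_j)_+^p\ge u^p.
\]
Apply $\E_{j-1}$ to \eqref{tp} with $x=f_{j-1}$, $y=d_j$, $a=a_j$, and subtract
the last inequality. As $K^2\E_{j-1}\|d_j\|^2=a_j^2-a_{j-1}^2$, the result is
\begin{equation}\label{one}
\E_{j-1}(\|f_j\|-a_j)_+^p
\le u^p+\frac p2u^{p-2}(a_j^2-a_{j-1}^2)+2(1+c)^p\,\E_{j-1}\|d_j\|^p.
\end{equation}
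For $a_{j-1}\le t\le a_j$,
\[
u^{p-2}t\le\max(u,t)^{p-1}\le(\|f_{j-1}\|-t)_+^{p-1}+t^{p-1}.
\]
Multiplying by $p$ and integrating over this interval, we obtain
\begin{equation}\label{two}
\frac p2u^{p-2}(a_j^2-a_{j-1}^2)
\le(\|f_{j-1}\|-a_{j-1})_+^p-u^p+a_j^p-a_{j-1}^p.
\end{equation}
Now substitute \eqref{two} into \eqref{one}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking expectations in Lemma~\ref{step} and summing over $j\le n$ gives
\[
\E(\|f_n\|-a_n)_+^p\le\E a_n^p+2(1+c)^p\,\E S_p^p.
\]
Since $\|f_n\|\le a_n+(\|f_n\|-a_n)_+$ and $a_n\le Ks_2$, it follows that
\[
\|f_n\|_p\le2K\|s_2\|_p+\sqrt2\,(1+c)\|S_p\|_p.
\]
By Doob's inequality, Lemma~\ref{incr} and $1+c\le\min(2c,3p/2)$,
\begin{equation}\label{almost}
\|f^*\|_p\le4\sqrt2\,c\|d^*\|_p+(4K+6\sqrt2\,)\|s_2\|_p.
\end{equation}

Only arithmetic is left. Let $g=\sqrt c\,\e^{p/c}$. From $\e^t\ge\e t$ we get
$g^2\ge\e p\,\e^{p/c}\ge2\e^2$. Hence $K\le\sqrt2\,D+\sqrt{2/\e}\,g$ and
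$\sqrt2\le g/\e$. Since $4\sqrt2<6$ and $4\sqrt{2/\e}+6/\e<6$, inequality
\eqref{almost} implies \eqref{add}. Since $D\ge1$ and $g\ge3$, we have
$D+g\le\frac43Dg$, which gives \eqref{mult}.

For \eqref{c1}, take $c=p$. For \eqref{c2}, take $c=3p/(3+\ln p)$, so that
$g\le\e p^{5/6}\preceq p/\ln p$. For \eqref{c3}, take $c=\min(2\alpha,p)$ and
note that $\e p\le\e^{p/\alpha}$. Then either
$g\le\sqrt p\,\e^{p/(2\alpha)}$ or $g=\e\sqrt p$, and in both cases
$g\le\e^{p/\alpha}$.
\end{proof}

Inequalities of this type originate with Rosenthal (1970) and Burkholder
(1973). The order $p/\ln p$ was found by Johnson, Schechtman and Zinn (1985)
for independent summands and by Hitczenko (1990) for real martingales.

Up to the values of the constants, \eqref{mult}--\eqref{c3} are Theorem~4.1 of
Pinelis (1994). The proof there has five stages: finite-dimensional
approximation and smoothing of the norm; an exponential supermartingale; a
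Bennett-type tail bound; a good-$\lambda$ inequality, with three stopping
times, for conditionally symmetric martingales; and a reduction to that case by
the decoupling argument of Hitczenko (1990). It gives the constant $60$ in the
conditionally symmetric case. Van Neerven and Veraar (2022) removed the first
stage in their extension of \eqref{c1}, while keeping the general scheme. None
of the five stages occurs above.

The use of a special function that satisfies a one-step inequality is
Burkholder's method; see Burkholder (1991). The closest precedent known to me
is Os\k{e}kowski (2012), who obtained in this way the Hilbert space version of
\eqref{c2}, with $S_p$ in place of $d^*$. As I recall it, his function involves
$(|x|^2-y^2)^{p/2}$, with $y$ standing for the conditional square function, so
the idea of such a shift should not be regarded as new. Here the radius is
scaled by $K$ and subtracted from the norm itself. This yields the whole
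spectrum, including the factor $\sqrt p$ in \eqref{c1}, and needs no inner
product.

Several other ingredients have a history. One-step expansions of $\|x+y\|^p$
with a balancing parameter were used by Pinelis (1980, 2012), under nonrandom
bounds on the conditional variances. The removal of the term with $x-y$ by
Jensen's inequality is a classical device; see Pisier (1975) and Naor (2012,
section~2). Comparing an increment with the running maximum, as in
Lemma~\ref{incr}, is in the spirit of Davis (1970). Additive dependence on the
smoothness constant appears in related estimates of Naor (2012), Pinelis (2012)
and van Neerven and Veraar (2022). I have not seen \eqref{add} itself in the
literature. For $c=p$ it replaces the product $D\sqrt p$ in \eqref{c1} by the
sum $D+\sqrt p$.

\sect{Optimality of the spectrum.}
For $p>2$, $D\ge1$ and $a,b>0$, let $B$ be the supremum of $\|f^*\|_p$ over all
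martingales in $(2,D)$-smooth spaces with $\|d^*\|_p=a$ and $\|s_2\|_p=b$. Put
\[
\hat B=\min_{1\le c\le p}\big(ca+\sqrt c\,\e^{p/c}b\big).
\]

\begin{theorem}\label{opt}
One has $B\asymp Db+\hat B$. This remains true if the condition $\|d^*\|_p=a$
is replaced by $\|S_p\|_p=a$, or if the increments are required to be
independent and symmetric, or both. For $D=1$, real-valued martingales suffice.
\end{theorem}

\begin{proof}
The upper bound follows from \eqref{add} and $d^*\le S_p$.

For the lower bound we use finitely many independent, symmetric, finitely
valued increments and their natural filtration, so that $s_2$ is nonrandom. It
is enough to find examples with $\|S_p\|_p\le a$ and $s_2\le b$. Indeed, halve
such an example and put $v=(b^2-s_2^2)^{1/2}>0$. Fix a unit vector $x_0$, and
append $N$ independent increments equal to $\pm wx_0$ with probability
$v^2/(2Nw^2)$ each and to $0$ otherwise, where $w\ge v/\sqrt N$. This makes
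$s_2=b$ and does not decrease $f^*$. If $N$ is large and $w=v/\sqrt N$, then
$\|d^*\|_p\le\|S_p\|_p<a$. Both norms are continuous in $w$ and tend to
infinity with $w$, so either can be made equal to $a$.

Let $\varepsilon_j$ be independent random signs, and let $\gamma$ be standard
normal, so that $\|\gamma\|_r\asymp\sqrt r$ for $r\ge2$. Take
$d_j=bn^{-1/2}\varepsilon_j$ for $j\le n$. Then $s_2=b$ and $\|S_p\|_p\to0$ as
$n\to\infty$. The central limit theorem and Fatou's lemma give
$\liminf_n\|f_n\|_p\ge b\|\gamma\|_p$, whence $B\succeq\sqrt p\,b$.

Next let $r=D^2+1$. The space $L^r[0,1]$ is $(2,\sqrt{r-1}\,)$-smooth [Ball,
Carlen and Lieb (1994)]. Take in it $d_j=bn^{-1/2}\varepsilon_j\rho_j$, where
the $\rho_j$ are the Rademacher functions. Then $\|f_n\|$ is the nonrandom
number $bn^{-1/2}\|\rho_1+\dots+\rho_n\|_{L^r}$, and the same reasoning gives
$B\ge\frac12b\|\gamma\|_r\succeq Db$.

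It remains to prove $B\succeq\hat B$ by real-valued examples. On $[1,p]$ the
function $c\mapsto\sqrt c\,\e^{-p/c}$ increases from $\e^{-p}$ to $\sqrt p/\e$,
so there are three cases.

If $b/a\ge\sqrt p/\e$, the choice $c=p$ gives
$\hat B\le2\e\sqrt p\,b\preceq B$.

If $b/a\le\e^{-p}$, the choice $c=1$ gives $\hat B\le2a$. Take a single
increment, equal to $\pm aq^{-1/p}$ with probability $q/2$ each and to $0$
otherwise. Then $\|f_1\|_p=\|S_p\|_p=a$, and $s_2=aq^{1/2-1/p}\le b$ for small
$q$.

Finally, suppose that $b/a=\sqrt c\,\e^{-p/c}$ with $c\in[1,p]$, so that
$\hat B\le2ca$. Let $k=\lfloor c\rfloor$ and $q=\e^{-2p/c}$. Take $k$
increments, equal to $\pm a/2$ with probability $q/2$ each and to $0$
otherwise. Then $s_2^2\le cqa^2=b^2$ and $\E S_p^p\le p\,2^{-p}a^p\le a^p$.
The event that all $k$ increments are positive shows that
\[
\|f_k\|_p\ge\frac{ka}2\Big(\frac q2\Big)^{k/p}\ge\frac{ca}{8\e^2}.\qedhere
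\]
\end{proof}

For $D=1$ this is the relation $B_p\asymp\hat B_p$ of Pinelis (1994,
Theorem~6.1), proved there by means of the moment formulas and the Poisson
limits of Pinelis and Utev (1984). The three-point distributions come from
those papers. Taking only $\lfloor c\rfloor$ of them reduces the calculation to
the probability of one event. The last case also shows that every $c\in[1,p]$
gives the right order for some ratio $b/a$, which is Pinelis's Theorem~6.2.
The other expressions for $\hat B$ in his Theorem~6.1 are not rederived here.

\sect{The exponential bound.}
Now let $\X$ be any separable Banach space. Let $\Psi\colon\X\to[0,\infty)$ be
1-Lipschitz with $\Psi(0)=0$, and suppose that, for some $D\ge1$, the function
$Q=\Psi^2$ satisfies
\begin{equation}\label{psi}
Q(x+y)+Q(x-y)\le2Q(x)+2D^2\|y\|^2\qquad(x,y\in\X).
\end{equation}
The norm of a $(2,D)$-smooth space is the main example. The following result is
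due to Pinelis (1994, Theorems~3.1 and~3.2).

\begin{theorem}
Let $\lambda>0$ and $\E\e^{\lambda\|d_j\|}<\infty$ for all $j$, and put
$e_j=D^2\,\E_{j-1}(\e^{\lambda\|d_j\|}-1-\lambda\|d_j\|)$. Then, for $r\ge0$,
\[
\Prob\Big(\sup_j\Psi(f_j)\ge r\Big)
\le2\e^{-\lambda r}\Big\|\prod_j(1+e_j)\Big\|_\infty
\le2\exp\Big\{-\lambda r+\Big\|\sum_je_j\Big\|_\infty\Big\}.
\]
\end{theorem}

\begin{proof}
Multiplying both the norm and $\Psi$ by $\lambda$, we may take $\lambda=1$. Fix
$x\in\X$ and a mean-zero random vector $\xi$ with $\E\e^{\|\xi\|}<\infty$. Put
$\rho=\Psi(x)$, $h=\|\xi\|$ and $z=Q(x+\xi)-Q(x)$.

By \eqref{psi} and continuity, $t\mapsto Q(x+ty)-D^2t^2\|y\|^2$ is concave. Its
right derivative $L(y)$ at $0$ thus satisfies
$Q(x+y)\le Q(x)+L(y)+D^2\|y\|^2$. The function $L$ is Lipschitz, because $Q$ is
locally Lipschitz. It is also concave: apply \eqref{psi} to the pair
$x+t(y+y')/2$, $t(y-y')/2$ and let $t\downarrow0$ to get
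$L(y)+L(y')\le2L((y+y')/2)$. Hence $\E L(\xi)\le L(0)=0$ and
$\E z\le D^2\E h^2$.

Let $G(t)=\sum_kt^k/(2k)!$, so that $G(t^2)=\cosh t$. As a power series in $z$,
$G(\rho^2+z)-G'(\rho^2)z$ has nonnegative coefficients. Since
$|z|\le2\rho h+h^2$, it is at most its value at $2\rho h+h^2$. Using
$2\rho G'(\rho^2)=\sinh\rho$, we find
\[
\cosh\Psi(x+\xi)\le G'(\rho^2)(z-h^2)+\cosh(\rho+h)-h\sinh\rho
\le G'(\rho^2)(z-h^2)+(\e^h-h)\cosh\rho.
\]
As $0\le G'(\rho^2)\le\frac12\cosh\rho$ and $h^2/2\le\e^h-1-h$, this gives
\[
\E\cosh\Psi(x+\xi)\le\big[1+D^2\,\E(\e^h-1-h)\big]\cosh\Psi(x).
\]
Apply this with $x=f_{j-1}$ to the conditional distribution of $d_j$ given
$\F_{j-1}$. It shows that $\cosh\Psi(f_j)/\prod_{i\le j}(1+e_i)$ is a positive
supermartingale starting at $1$. Its supremum is at least $t$ with probability
at most $1/t$. The theorem follows, since $\cosh r\ge\e^r/2$ and
$1+e_j\le\exp e_j$.
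\end{proof}

The supermartingale in this proof is Pinelis's. When $\Psi$ is the norm, van
Neerven and Veraar (2022, section~2.1) already dispensed with his smoothing
procedure, by working with second derivatives that exist almost everywhere. The
only change made here is to replace those derivatives by a comparison of power
series.

\bigskip
\centerline{REFERENCES}
\medskip

{\small\parskip=3pt

\refitem Ball, K., Carlen, E.A. and Lieb, E.H. (1994). Sharp uniform convexity
and smoothness inequalities for trace norms. {\it Invent. Math.} {\bf 115}
463--482.

\refitem Burkholder, D.L. (1973). Distribution function inequalities for
martingales. {\it Ann. Probab.} {\bf 1} 19--42.

\refitem Burkholder, D.L. (1991). Explorations in martingale theory and its
applications. {\it Lecture Notes in Math.} {\bf 1464} 1--66.

\refitem Davis, B. (1970). On the integrability of the martingale square
function. {\it Israel J. Math.} {\bf 8} 187--190.

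\refitem Hitczenko, P. (1990). Best constants in martingale version of
Rosenthal's inequality. {\it Ann. Probab.} {\bf 18} 1656--1668.

\refitem Johnson, W.B., Schechtman, G. and Zinn, J. (1985). Best constants in
moment inequalities for linear combinations of independent and exchangeable
random variables. {\it Ann. Probab.} {\bf 13} 234--253.

\refitem Naor, A. (2012). On the Banach-space-valued Azuma inequality and
small-set isoperimetry of Alon--Roichman graphs. {\it Combin. Probab. Comput.}
{\bf 21} 623--634. arXiv:1009.5695.

\refitem van Neerven, J. and Veraar, M. (2022). Maximal inequalities for
stochastic convolutions and pathwise uniform convergence of time discretisation
schemes. {\it Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 10} 516--581.
arXiv:2006.06964.

\refitem Os\k{e}kowski, A. (2012). A note on the Burkholder--Rosenthal
inequality. {\it Bull. Polish Acad. Sci. Math.} {\bf 60} 177--185.

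\refitem Pinelis, I. (1980). Estimates of moments of infinite-dimensional
martingales. {\it Math. Notes} {\bf 27} 459--462.

\refitem Pinelis, I. (1994). Optimum bounds for the distributions of
martingales in Banach spaces. {\it Ann. Probab.} {\bf 22} 1679--1706. Theorem
numbers refer to arXiv:1208.2200.

\refitem Pinelis, I. (2012). Rosenthal-type inequalities for martingales in
2-smooth Banach spaces. arXiv:1212.1912.

\refitem Pinelis, I. and Utev, S.A. (1984). Estimates of the moments of sums of
independent random variables. {\it Theory Probab. Appl.} {\bf 29} 574--577.

\refitem Pisier, G. (1975). Martingales with values in uniformly convex spaces.
{\it Israel J. Math.} {\bf 20} 326--350.

\refitem Rosenthal, H.P. (1970). On the subspaces of $L^p$ $(p>2)$ spanned by
sequences of independent random variables. {\it Israel J. Math.} {\bf 8}
273--303.

}

\end{document}
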